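\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[A short proof of Kawamata's base point free theorem]{Weak limits of H\"ormander's estimate:\\ a short proof of Kawamata's base point free theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamata's theorem says that a big and nef canonical bundle on a projective manifold is semi-ample. We prove it by passing H\"ormander's $L^2$-estimate to a limiting measure on the base locus, and then testing the limit on an almost holomorphic section. The proof needs no non-vanishing theorem, no discrepancies or tie-breaking, and no K\"ahler-Einstein metrics.
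\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The base point free theorem of Kawamata and Shokurov \cite{K1, K2, Sh} is one of the foundations of the minimal model program. In the following form, it gives the finite generation of the canonical ring of a smooth minimal model of general type, together with the morphism onto the canonical model.

\begin{theorem}\label{main1}
Suppose that $X$ is a complex projective manifold whose canonical bundle $K_X$ is big and nef. Then $K_X$ is semi-ample: there is an integer $m\geq 1$ for which $|mK_X|$ has no base points.
\end{theorem}

The simplest earlier proof that we know is the classical one, as presented in \cite[\S\S 3.2, 3.5]{KM}. One takes a log resolution of the base locus, perturbs the discrepancies until exactly one divisor is log canonical, and lifts sections from that divisor by the Kawamata-Viehweg vanishing theorem. The sections to be lifted come from Shokurov's non-vanishing theorem, a separate statement about pairs whose boundary may have negative coefficients. It is proved by repeating the construction inside an induction on dimension, which ends with the Riemann-Roch theorem and the vanishing of all higher cohomology. The analytic non-vanishing theorems of Siu \cite{Siu} and P\u{a}un \cite{P} keep this inductive scheme. A different proof of Theorem \ref{main1} was given by Song \cite{So}. It avoids the non-vanishing theorem, but uses the K\"ahler-Ricci flow, the Cheeger-Colding theory of limits of almost K\"ahler-Einstein metrics, and the partial $C^0$-estimate on tangent cones.

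Our purpose is to give a proof that needs neither set of tools. H\"ormander's estimate bounds the distance from a smooth section $s$ to the space of holomorphic sections by the norm of $\dbar s$. If the underlying measure is pushed onto the stable base locus, the holomorphic sections drop out. What remains is a measure $\mu$ with
$$\int_X |s|^2\, d\mu \leq \int_X |\dbar s|^2\, d\mu$$
for all smooth pluricanonical sections $s$ and a large class of metrics. We call such a measure \emph{coercive}. The proof has three steps.

\begin{enumerate}
\item If $K_X$ is not semi-ample, a coercive measure exists (Section 2).
\item On a minimal Zariski closed set $Z$ carrying such a measure, $K_X$ is numerically trivial (Section 3).
\item Some powers of $K_X$ then have almost holomorphic sections along $Z$, and these violate the inequality (Section 4).
\end{enumerate}

The simplification comes from the fact that coercivity passes to weak limits, however singular their support may be. This replaces adjunction, tie-breaking and the lifting of sections. The $\dbar$-equation is solved at a single place in the argument, on $X$ itself and in degree one. Resolution of singularities is applied once, to $Z$ alone, and can be replaced by normalization (Section 5.2).

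With a few more lines we obtain the following more general form of Kawamata's theorem. It contains the case of big and nef line bundles on Calabi-Yau manifolds \cite[Theorem 1.2]{So}, and also \cite[Theorem 7.1]{So}, for which an analytic proof was proposed there.

\begin{theorem}\label{main2}
Let $L$ be a nef line bundle on a complex projective manifold $X$, and assume that $aL-K_X$ is big and nef for some $a>0$. Then $L$ is semi-ample.
\end{theorem}

Several ingredients are borrowed. The dimension count in Lemma \ref{numtriv}, and the distinction between numerically trivial bundles and the others, are Shokurov's \cite{Sh}. Shrinking a non-integrability locus by adding singular weights is the method of Angehrn-Siu \cite{AS}, and our limiting measures are akin to Ohsawa's residue measures \cite{O}. Making a holonomy nearly trivial by Dirichlet's theorem is a device of Donaldson-Sun \cite{DS}, on which \cite{So} also relies; see Hashimoto-Koike \cite{HK} for the $\dbar$-operator on flat bundles near the trivial one. Absorbing the derivative of a cut-off function in the curvature of a weight is familiar from \cite{OT}; see \cite{CP} for a recent use. What is new here, to our knowledge, is the reduction to coercive measures and the proof that they do not exist.

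\section{$L^2$-estimates and coercive measures}

Let $X$ be a connected projective manifold of dimension $n$, with a nef line bundle $L$ and a very ample line bundle $A$. We write $\Ric(h)=-\ddbar\log h$ for the curvature of a hermitian metric $h$. Fix smooth metrics on $L$ and $A$ with curvatures $\theta$ and $\omega>0$. Fix also a smooth volume form $\Omega$, and let $\chi=\ddbar\log\Omega$ be the curvature of the metric $\Omega^{-1}$ on $K_X$. Norms without a subscript are induced by these metrics. For a $(0,1)$-form $v$ and a positive $(1,1)$-form $\gamma$, the squared norm $|v|^2_\gamma$ is the least number $c$ with $\sqrt{-1}\,\overline v\wedge v\leq c\gamma$. It decreases when $\gamma$ increases.

We use the following textbook facts; see \cite[Chapters 1, 2]{La}.

\begin{itemize}
\item (Kleiman) The sum of a nef class and a K\"ahler class is K\"ahler. Intersection numbers of nef line bundles on a subvariety are nonnegative.
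\item (Kodaira) If $G$ is big, then $mG-A$ has a nonzero section for some $m\geq 1$.
\item (Hilbert-Serre) If $H$ is ample and $Z\subset X$ is irreducible of dimension $d$, then the image of $H^0(X,qH)$ in $H^0(Z,qH)$ has dimension $(H^d\cdot Z)q^d/d!+O(q^{d-1})$.
\end{itemize}

Our analytic input is the estimate of H\"ormander and Demailly \cite{Ho, D}.

\begin{theorem}\label{horm}
Let $h$ be a smooth metric on a line bundle $G$ over $X$. Let $\Phi$ be a quasi-plurisubharmonic function with $\int_X e^{-\Phi}\Omega<\infty$, and suppose that
$$\Ric(h)-\chi+\ddbar\Phi\geq\gamma$$
for a K\"ahler form $\gamma$. Then for every smooth section $s$ of $G$ there is $\sigma\in H^0(X,G)$ with
$$\int_X|s-\sigma|^2_h\, e^{-\Phi}\Omega\leq\int_X|\dbar s|^2_{h,\gamma}\, e^{-\Phi}\Omega.$$
\end{theorem}

This is the usual estimate for the equation $\dbar u=\dbar s$, where $\dbar s$ is regarded as an $(n,1)$-form with values in $G-K_X$, and $\sigma=s-u$.

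\begin{definition}
A smooth closed real $(1,1)$-form $\alpha$ is \emph{admissible} if the class $[\alpha+a\theta]$ is K\"ahler for some $a\geq0$, and hence for all larger $a$. Given such a form, a nonzero finite positive Borel measure $\mu$ on $X$ is \emph{$\alpha$-coercive} if
\begin{equation}\label{coer}
\int_X|s|^2_h\,d\mu\leq\int_X|\dbar s|^2_{h,\gamma}\,d\mu,\qquad \gamma=\Ric(h)+\alpha,
\end{equation}
for every $k\geq1$, every smooth metric $h$ on $kL$ for which $\gamma>0$, and every smooth section $s$ of $kL$. It is \emph{coercive} for $L$ if it is $\alpha$-coercive for some admissible $\alpha$.
\end{definition}

\begin{proposition}\label{exist}
If $L=K_X$ is big and nef but not semi-ample, then there is a coercive measure for $L$.
\end{proposition}

\begin{proof}
We take $\theta=\chi$. Choose a nonzero section $\sigma_D$ of $m_0K_X-A$ and put $\rho=2c\log|\sigma_D|^2$. If $c>0$ is small, then with $a=1+2cm_0$ we have
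\begin{equation}\label{rho}
\int_Xe^{-\rho}\Omega<\infty,\qquad \ddbar\rho-\chi\geq 2c\,\omega-a\theta.
\end{equation}

We first construct a measure of infinite mass for which all holomorphic sections are integrable. Let $B\neq X$ be the common zero set of the holomorphic sections of all $kL$, $k\geq1$. By the Noetherian property, $B$ is the common zero set of a basis $\{\zeta_i\}$ of a single space $H^0(X,mL)$. In particular $B\neq\emptyset$. By the Nullstellensatz, some power $\mathcal I_B^{\,r}$ of the ideal sheaf of $B$ lies in the ideal sheaf generated by the $\zeta_i$. Put
$$\varphi=\frac1{2r}\log\sum_i|\zeta_i|^2,\qquad b=\frac m{2r}.$$
Then $\ddbar\varphi\geq-b\theta$, and every holomorphic section $\sigma$ of any $kL$ satisfies $|\sigma|\leq C_\sigma e^{\varphi}$. Since $\varphi$ has a logarithmic pole and $\rho$ is bounded above, there is a least integer $l\geq1$ for which the measure $\nu=e^{-l\varphi-\rho}\Omega$ has infinite mass. By the choice of $l$ and by (\ref{rho}),
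\begin{equation}\label{L1}
\int_X|\sigma|\,d\nu\leq C_\sigma\int_Xe^{-(l-1)\varphi-\rho}\Omega<\infty
\end{equation}
for all $k\geq 1$ and $\sigma\in H^0(X,kL)$.

Next we truncate $\nu$. As $L$ is nef, there is a smooth function $u$ with $\ddbar u\geq-lb\theta-c\omega$. The functions $\Phi_j=\rho+\max(l\varphi,u-j)$, $j\geq 1$, satisfy
$$\ddbar\Phi_j-\chi\geq\alpha:=c\omega-(a+lb)\theta,$$
and $\alpha$ is admissible. The finite measures $\nu_j=e^{-\Phi_j}\Omega$ increase to $\nu$, so $\nu_j(X)\to\infty$. Along a subsequence, $\nu_j/\nu_j(X)$ converges weakly to a probability measure $\mu$.

Let $k,h,\gamma,s$ be as in (\ref{coer}). Theorem \ref{horm} with $\Phi=\Phi_j$ gives a section $\sigma_j\in H^0(X,kL)$. Expanding $|s-\sigma_j|^2_h$ and using $\nu_1\leq\nu_j\leq\nu$, we obtain
$$\int_X\left(|s|_h^2-|\dbar s|^2_{h,\gamma}\right)d\nu_j\leq 2\sup_X|s|_h\int_X|\sigma_j|_h\,d\nu-\int_X|\sigma_j|^2_h\,d\nu_1 .$$
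By (\ref{L1}), the norms of $L^1(\nu)$ and $L^2(\nu_1)$ are both finite on the finite dimensional space $H^0(X,kL)$, so they are equivalent there. Hence the right side is at most $Cx_j-x_j^2\leq C^2/4$, where $x_j=\|\sigma_j\|_{L^2(\nu_1)}$ and $C$ is independent of $j$. Dividing by $\nu_j(X)$ and passing to the limit gives (\ref{coer}).
\end{proof}

\section{Limiting measures with minimal support}

In this section and the next, $L$ is an arbitrary nef line bundle. The canonical bundle plays no further role.

\begin{lemma}\label{stable}
Let $\alpha$ and $\alpha'$ be admissible, and let $\mu$ be $\alpha$-coercive. Let $\psi_j$ be smooth functions with $\alpha+\ddbar\psi_j\geq\alpha'$. Then every weak limit of the probability measures $e^{-\psi_j}\mu/\int_Xe^{-\psi_j}d\mu$ is $\alpha'$-coercive.
\end{lemma}

\begin{proof}
If $\Ric(h)+\alpha'>0$, then $\Ric(he^{-\psi_j})+\alpha\geq\Ric(h)+\alpha'>0$. Applying (\ref{coer}) to $he^{-\psi_j}$ shows that $e^{-\psi_j}\mu$ is $\alpha'$-coercive. The inequality survives scaling and weak limits, because both integrands are continuous.
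\end{proof}

We will use weights of the form $\log(e^f+1/j)$. Wherever $f$ is smooth, we have
\begin{equation}\label{hess}
\ddbar\log(e^f+1/j)=\lambda_j\ddbar f+\lambda_j(1-\lambda_j)\sqrt{-1}\,\partial f\wedge\dbar f,
\end{equation}
where $\lambda_j=e^f/(e^f+1/j)$.

Suppose from now on that a coercive measure exists. By the Noetherian property, we can choose a set $Z$ which is minimal among the Zariski closed subsets of $X$ containing the support of some coercive measure. Fix an $\alpha$-coercive measure $\mu$ supported in $Z$. Since the K\"ahler cone is open, we can also fix $\epsilon>0$ such that $\alpha-\epsilon\omega$ is admissible.

\begin{lemma}\label{integ}
Let $p\geq0$ and $q\geq1$. If $\sigma\in H^0(X,pL+qA)$ does not vanish identically on $Z$, then
$$\int_X|\sigma|^{-2\epsilon/q}\,d\mu<\infty.$$
\end{lemma}

\begin{proof}
The claim does not depend on the smooth metric on the ample bundle $pL+qA$, so we use one with curvature $\beta>0$. Put $\psi_j=(\epsilon/q)\log(|\sigma|^2+1/j)$. By (\ref{hess}),
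$$\alpha+\ddbar\psi_j\geq\alpha':=\alpha-(\epsilon/q)\beta.$$
The form $\alpha'$ is cohomologous to $\alpha-\epsilon\omega-(\epsilon p/q)\theta$, so it is admissible. Suppose that the integral is infinite. Then $\int_Xe^{-\psi_j}d\mu\to\infty$, while $e^{-\psi_j}$ stays bounded on compact subsets of $\{\sigma\neq0\}$. Lemma \ref{stable}, applied to a weakly convergent subsequence, gives a coercive measure supported in $Z\cap\{\sigma=0\}$. This contradicts the minimality of $Z$.
\end{proof}

\begin{corollary}\label{null}
Every Zariski closed set $Z'\subsetneq Z$ has $\mu(Z')=0$. In particular, $Z$ is irreducible.
\end{corollary}

\begin{proof}
Apply Lemma \ref{integ} to a section of some $qA$ which vanishes on $Z'$ but not on all of $Z$.
\end{proof}

\begin{lemma}\label{numtriv}
$L\cdot C=0$ for every curve $C\subset Z$.
\end{lemma}

\begin{proof}
By Corollary \ref{null}, there is a closed coordinate cube $Q_0\subset X\setminus Z_{sing}$ with $\mu(Q_0)>0$. Bisecting the sides repeatedly, we find nested closed cubes $Q_j$ of diameter $O(2^{-j})$ with $\mu(Q_j)\geq2^{-2nj}\mu(Q_0)$. Each of them meets $Z$, so they shrink to a smooth point $z$ of $Z$.

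Suppose that $L\cdot C>0$ for an irreducible curve $C\subset Z$, and let $d=\dim Z$. Cutting $Z$ by $d-1$ general hypersurfaces of large degree through $C$ gives an effective $1$-cycle containing $C$. As $L$ is nef, it follows that $L\cdot A^{d-1}\cdot Z\geq1$, and so $(pL+A)^d\cdot Z\geq p$ for all $p\geq 0$. Fix integers $R>n/\epsilon$ and $p>R^d$. For a section on $Z$, vanishing to order $qR$ at $z$ imposes at most $R^dq^d/d!+O(q^{d-1})$ linear conditions. Hence for large $q$ there is $\sigma\in H^0(X,q(pL+A))$ whose restriction to $Z$ is nonzero and vanishes to order at least $qR$ at $z$. Then $|\sigma|=O(2^{-jqR})$ on $Z\cap Q_j$, and for some $c>0$,
$$\int_X|\sigma|^{-2\epsilon/q}\,d\mu\geq c\,2^{2(\epsilon R-n)j}\quad\text{for all } j.$$
This contradicts Lemma \ref{integ}.
\end{proof}

\section{Global freeness}

We keep $Z,\mu,\alpha,\epsilon$ from Section 3, and construct a section that violates (\ref{coer}).

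By Hironaka's theorem \cite{Hi}, there is a birational morphism $\pi:W\to Z$ from a projective manifold $W\subset\mathbb{CP}^N$. Its rational inverse can be written as $[\tau_0:\dots:\tau_N]$, where $\tau_i\in H^0(X,qA)$ for some $q\geq1$, and the common zero set $S\subset X$ of the $\tau_i$ does not contain $Z$. We embed $W$ in $M=X\times\mathbb{CP}^N$ by $w\mapsto(\pi(w),w)$, and still write $L$ for its pullback to $M$. The graph map
$$\Gamma:X\setminus S\to M,\qquad \Gamma(x)=\big(x,[\tau_0(x):\dots:\tau_N(x)]\big),$$
sends a dense subset of $Z\setminus S$, and hence all of it, into $W$. Let $\omega_M$ be the sum of $\omega$ and the Fubini-Study form $\ddbar\log\sum_i|w_i|^2$. Then on $X\setminus S$,
\begin{equation}\label{graph}
\Gamma^*\omega_M=(q+1)\omega+\ddbar f,\qquad f=\log\sum_i|\tau_i|^2.
\end{equation}

\begin{lemma}\label{almost}
For any $\eta>0$, there are arbitrarily large $k$ for which $kL$ has a smooth section $s$ over $M$ satisfying
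$$s\neq0\quad\text{and}\quad|\dbar s|_{\omega_M}\leq\eta\,|s|\quad\text{at every point of } W.$$
\end{lemma}

Here $\dbar$ is taken in all directions of $M$. The inequality does not depend on the metric on $kL$.

\begin{proof}
By Lemma \ref{numtriv}, $L|_W$ is numerically trivial. Its real Chern class therefore vanishes by the Hodge index theorem, and it has a flat hermitian metric by the $\partial\dbar$-lemma. So we can cover $W$ by finitely many open sets $U_i\subset M$ carrying holomorphic frames $e_i$ of $L$ which have unit length along $W$ in this metric. The functions $g_{il}=e_i/e_l$ on $W\cap U_i\cap U_l$ are holomorphic of modulus one, hence locally constant. After shrinking the $U_i$, they take only finitely many values. By Dirichlet's approximation theorem, there is a sequence $k\to\infty$ along which all $g_{il}^k$ tend to $1$ uniformly.

Fix $\xi_i\in C_c^\infty(U_i)$ with $\sum_i\xi_i=1$ in a neighborhood of $W$ in $M$, and put $s=\sum_i\xi_ie_i^k$. At the points of $W\cap U_l$,
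$$s=\Big(1+\sum_i(g_{il}^k-1)\xi_i\Big)e_l^k,\qquad \dbar s=\Big(\sum_i(g_{il}^k-1)\dbar\xi_i\Big)e_l^k.$$
Thus all large $k$ in the sequence have the required property.
\end{proof}

\begin{proposition}\label{nonexist}
A nef line bundle on a projective manifold has no coercive measure.
\end{proposition}

\begin{proof}
Suppose that it has one, and use the notation above. Put $\delta=\epsilon/(q+1)$ and choose $\eta>0$ with $4\eta^2<\delta$. Take $k$ and $s$ from Lemma \ref{almost}. Since $\alpha-\epsilon\omega$ is admissible, we can take $k$ so large that $kL$ has a smooth metric $h$ over $X$ with $\Ric(h)+\alpha>\epsilon\omega$. The section $t=\Gamma^*s$ of $kL$ is smooth and bounded on $X\setminus S$. On $Z\setminus S$ it has no zeros and satisfies
\begin{equation}\label{small}
|\dbar t|_{h,\Gamma^*\omega_M}\leq\eta\,|t|_h.
\end{equation}

It remains to cut off $t$ near $S$. The functions
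$$\psi_j=\delta\log(e^f+1/j),\qquad\lambda_j=\frac{e^f}{e^f+1/j}$$
are smooth on $X$. By (\ref{hess}) and (\ref{graph}), on $X\setminus S$ we have
\begin{equation}\label{curv}
\epsilon\omega+\ddbar\psi_j\geq\delta\lambda_j\,\Gamma^*\omega_M+\delta\lambda_j(1-\lambda_j)\sqrt{-1}\,\partial f\wedge\dbar f.
\end{equation}
By continuity the left side is nonnegative on $X$. The form $\gamma_j=\Ric(he^{-\psi_j})+\alpha$ is strictly larger than it, so $\gamma_j$ is K\"ahler. Since $\dbar\lambda_j=\lambda_j(1-\lambda_j)\dbar f$, the two terms on the right of (\ref{curv}) give
\begin{equation}\label{two}
\gamma_j\geq\frac\delta2\,\Gamma^*\omega_M\ \text{ on }\{\lambda_j\geq1/2\},\qquad|\dbar\lambda_j|^2_{\gamma_j}\leq\frac{1-\lambda_j}{\delta}.
\end{equation}

Fix a smooth function $\kappa:[0,1]\to[0,1]$ with $\kappa=0$ on $[0,1/2]$ and $\kappa(1)=1$. The section $t_j=\kappa(\lambda_j)t$ vanishes near $S$, so it extends smoothly to $X$. By (\ref{small}) and (\ref{two}), on $Z\setminus S$ we have
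$$|\dbar t_j|^2_{h,\gamma_j}\leq\frac{4\eta^2+C(1-\lambda_j)}{\delta}\,|t|^2_h,\qquad C=2\max|\kappa'|^2.$$
The set $Z\setminus S$ has full $\mu$-measure by Corollary \ref{null}. Therefore (\ref{coer}), applied to the section $t_j$ and the metric $he^{-\psi_j}$, gives
$$\int_{Z\setminus S}\kappa(\lambda_j)^2\,|t|_h^2\,e^{-\psi_j}d\mu\leq\int_{Z\setminus S}\frac{4\eta^2+C(1-\lambda_j)}{\delta}\,|t|^2_h\,e^{-\psi_j}d\mu.$$
As $j\to\infty$, we have $\lambda_j\to1$ on $Z\setminus S$, and $e^{-\psi_j}$ increases to $e^{-\delta f}$. The latter function is $\mu$-integrable by Lemma \ref{integ}, because $\delta<\epsilon/q$ and some $\tau_i$ is not identically zero on $Z$. By dominated convergence,
$$I\leq\frac{4\eta^2}{\delta}\,I,\qquad\text{where}\quad I=\int_{Z\setminus S}|t|^2_h\,e^{-\delta f}d\mu\in(0,\infty).$$
This contradicts $4\eta^2<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
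If $K_X$ were not semi-ample, it would have a coercive measure by Proposition \ref{exist}. Proposition \ref{nonexist} rules this out.
\end{proof}

\section{Generalizations and discussions}

\noindent{\it 5.1. Proof of Theorem \ref{main2}.} In the proof of Proposition \ref{exist}, the assumption that $L=K_X$ is big was used only to obtain (\ref{rho}) and to know that $B\neq X$.

We first recover (\ref{rho}). Increasing $a$, we may take it to be an integer. Choose a nonzero section $\sigma_D$ of $m_0(aL-K_X)-A$, and choose $c>0$ so small that $3cm_0<1$ and $|\sigma_D|^{-6c}$ is integrable. As $aL-K_X$ is nef, there is a smooth function $v$ with $a\theta-\chi+\ddbar v\geq-c\omega$. Then
$$\rho=3c\log|\sigma_D|^2+(1-3cm_0)v$$
satisfies (\ref{rho}).

Suppose that $L$ is not semi-ample. If $B\neq X$, the proof of Proposition \ref{exist} gives a coercive measure. If $B=X$, then $H^0(X,kL)=0$ for all $k\geq1$, and Theorem \ref{horm} with $\Phi=\rho$ says that $e^{-\rho}\Omega$ is itself $(2c\omega-a\theta)$-coercive. Both cases contradict Proposition \ref{nonexist}. \qed

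\bigskip

\noindent{\it 5.2. Avoiding resolution of singularities.} The smoothness of $W$ was used only to find the frames in Lemma \ref{almost}. One can instead take $W$ to be the normalization of $Z$ and use the following fact \cite[\S\S 4--6]{Kl}: the numerically trivial line bundles on a normal complex projective variety $W$ form a compact complex Lie group $P$, and there is a universal line bundle on $W\times P$.

Indeed, choose finitely many coordinate balls $U_i\subset M$ covering $W$, a neighborhood $T$ of $0\in P$, and holomorphic frames of the universal bundle on $(W\cap U_i)\times T$ which restrict to the section $1$ of $\mathcal O_W$ over $0$. As $P$ is compact, $kL|_W\to0$ along some sequence $k\to\infty$. For large $k$ in this sequence we obtain frames $e_{i,k}$ of $kL$ on $W\cap U_i$, with $e_{i,k}/e_{l,k}\to1$ locally uniformly. By Cartan's Theorem B, they extend to holomorphic sections over $U_i$. The last paragraph of the proof of Lemma \ref{almost} now applies with $e_{i,k}$ in place of $e_i^k$, on each of the compact sets $W\cap\operatorname{Supp}\xi_l$.

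\bigskip

\noindent{\it 5.3. Scope of the argument.} The conclusion of Theorems \ref{main1} and \ref{main2} is semi-ampleness, as in \cite{So}. The classical method also treats klt pairs and shows that every sufficiently large multiple is free, while the method of \cite{So} also describes the K\"ahler-Einstein geometry of the canonical model. We have not addressed these further statements.

\end{document}
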